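\documentclass{article}
\usepackage{fullpage}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sw}{\mathsf{SW}}
\newcommand{\welfare}{\mathsf{Welfare}}
\newcommand{\rev}{\mathsf{Rev}}
\newcommand{\eaopt}{\operatorname{ExAnteOpt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\allocs}{\mathbf{x}}
\newcommand{\Unif}{\mathrm{Unif}}

\title{Short Proofs of Multi-Unit Combinatorial Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller has at least $k$ copies of each item and posts prices to buyers with independent fractionally subadditive (XOS) valuations. Chawla, Dang, Huang and Wang proved that prices depending only on the remaining supply obtain a $1-(k/(k+1))^k$ fraction of the ex-ante optimal welfare. We give a short proof, which shows that expected welfare is at least the {\em total price of all copies, sold or not}.

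The one lemma behind this proof also yields their $1-O(\sqrt{\log k/k})$ guarantee for dynamic prices, without re-solving linear programs, controlling ties, or using a concentration inequality. Both proofs allow the arrival order to adapt to the past. We show that the first guarantee is false if the order may also depend on the valuations of buyers who have not yet arrived.
\end{abstract}

\section{Introduction}

Prophet inequalities measure how much social welfare a seller loses by serving buyers one at a time. Picture a gallery that sells numbered prints of several pictures. It puts a price tag on each print, and visitors walk in and buy what they like best. \citet{FGL15} showed that if the visitors have XOS valuations, suitable tags secure half of the optimal expected welfare. \citet{CDHW25} showed that the gallery can do better when it has at least $k$ prints of each picture. If it sells each edition in order, with higher tags on later prints, it can secure a $1-(k/(k+1))^k$ fraction.

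In this paper we give {\bf a short proof of this multi-unit prophet inequality}, which is Theorem~1 of \citet{CDHW25}. The idea is that the gallery can read its guarantee off the tags. The tags on the sold prints add up to its revenue. The visitors' utility covers the tags on the unsold prints. So the expected welfare is at least the sum of all the tags.

\paragraph{Supply-based and dynamic prices.} The gallery uses {\em supply-based static pricing}: the price of an item depends only on how many of its copies have been sold. {\em Dynamic} prices may depend on the whole history. Theorem~4 of \citet{CDHW25} shows that they achieve a ratio of $1-O(\sqrt{\log k/k})$, however many items there are. We simplify the proof of this theorem too.

\paragraph{The role of the arrival order.} The model in \citet{CDHW25} lets an adversary choose the order after seeing all valuations. Their proof of Theorem~1, however, fixes the order, and uses that a buyer's valuation is independent of the stock she finds. We show that the theorem fails under the literal reading of the model. We prove it for every adversary who sees the past but not the future, which includes all fixed orders.

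\vspace{0.1in}
\noindent
Our results are the following.
\begin{enumerate}
\item We prove the $1-(k/(k+1))^k$ guarantee for supply-based pricing, for every feasible ex-ante solution, with unequal supplies and arbitrary tie breaking. (Section~\ref{sec:supply})
\item We prove a guarantee of $1-3\sqrt{\ln k/k}-1/k$ for an explicit dynamic pricing, again with arbitrary tie breaking. (Section~\ref{sec:dynamic})
\item We give an instance with $k=1$ on which every pricing fixed in advance gets less than half of the ex-ante optimum, if the adversary sees all valuations. (Section~\ref{sec:order})
\end{enumerate}
All proofs are self-contained. We do not revisit the other results of \citet{CDHW25}.

\subsection{Technical ideas and contributions}

As far as we know, the original proofs are the only earlier proofs of the two theorems. For supply-based pricing, the original proof works with the probability distribution of the number of copies sold of each item. It expands revenue against this distribution. It then expands utility against it, using positive parts and a stochastic dominance step. Finally it adds a fictitious price for a sold-out item, regroups the two sums, and checks that all the coefficients agree.

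We keep the same prices and the standard split into revenue and utility, but we aim at a different intermediate statement: {\em utility covers the price of the unsold stock}. Suppose an item has two copies and contributes $9$ to the benchmark. While it is on sale at price $p$, it offers the buyers a total utility of at least $9-2p$. Tag its copies $2$ and $3$. At price $2$ this bound is $5=2+3$, and at price $3$ it is $3$. In both cases it equals the tags still on the shelf, and a sold-out item has nothing left to cover. The welfare is therefore at least $5$ out of $9$.

With this target, the distribution of sales never appears and there are no sums to regroup. Requiring the bound to equal the remaining tags also produces the prices, so they need not be guessed. The positive parts and the dominance step give way to the fact that a buyer's best utility cannot rise when prices rise.

For dynamic pricing, the original mechanism solves a linear program for each arriving buyer. It implements the solution through dual prices and a tie-breaking rule, and it bounds the chance of selling out by a martingale inequality. We do not bound that chance at all. We update each price multiplicatively, so that an item can sell out only after its revenue has paid for almost all of its share of the benchmark. What remains is a telescoping sum.

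\subsection{Other related work}

Choosing a threshold that the buyers' surplus covers goes back, for a single unit, to \citet{SC84}. The use of XOS supporting values in Lemma~\ref{lem:basic} is due to \citet{FGL15}. Bounding utility through the items left at the end is standard; see \citet{DKL20}, \citet{CCFPW22}, and the simplified single-copy proofs of \citet{BK22}. The ratio $1-(k/(k+1))^k$ is also that of deterministic online $b$-matching with $b=k$ \citep{KP00}.

Our dynamic rule is a form of the {\em exponential pricing} that \citet{GSW25} use for online resource allocation with large budgets. The estimate in its analysis is the usual one for multiplicative weights \citep{AHK12}. Applying it to each item separately, as XOS valuations allow, gives a bound that does not depend on the number of items.

For one item with $k$ copies, see \citet{HKS07} and \citet{Alaei14}. For many items and fixed arrival orders, \citet{Huang26} recently showed that a single price per item cannot beat $1/2$, and that supply-based pricing cannot beat $2\sqrt2-2$. That paper also improves the supply-based guarantee for unit-demand buyers when $k$ is large.

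\section{Preliminaries}

\subsection{Combinatorial auctions and the ex-ante benchmark}

Item $j\in[m]$ has $k_j\ge1$ copies. Write $K=(k_1,\dots,k_m)$ and $k=\min_j k_j$. Buyer $i\in[n]$ takes at most one copy of each item, and her valuation $v_i:2^{[m]}\to\mathbb{R}_{\ge0}$ is drawn independently from $\D_i$. An instance is a pair $(\D,K)$, where $\D=\D_1\times\dots\times\D_n$.

A {\em feasible ex-ante solution} $\allocs$ gives buyer $i$ the set $S$ with probability $x_{i,v,S}\ge0$ when her valuation is $v$, subject to
\[
\sum_{S}x_{i,v,S}\le1\quad\text{for all } i,v,
\qquad\qquad
\sum_i\sum_{S\ni j}\E[x_{i,v_i,S}]\le k_j\quad\text{for all } j.
\]
Its value is $\sw=\sum_i\sum_S\E[v_i(S)\,x_{i,v_i,S}]$, which we assume finite. The optimal value $\eaopt(\D,K)$ is at least the expected welfare of the best allocation in hindsight.

\subsection{Valuations}

A valuation $v$ is XOS if it is a maximum of nonnegative additive functions. Every set $T$ then has a {\em supporting vector} $a\in\mathbb{R}^m_{\ge0}$: we have $v(S)\ge\sum_{j\in S}a_j$ for all $S$, with equality for $S=T$. All valuations in this paper are XOS. This class includes the unit-demand valuations $v(S)=\max_{j\in S}v(\{j\})$. The distributions may have atoms. As in \citet{CDHW25}, efficient computation means computation from $\allocs$, the distributions and the supporting vectors.

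\subsection{Sequential pricing}

Buyers arrive one at a time. Buyer $i$ faces a price vector $P^i\in[0,\infty]^m$, in which sold-out items have price $\infty$. She buys a set $S$ that maximizes her utility $v_i(S)-\sum_{j\in S}P^i_j$. We write $\rev$ for the total payment in a run, and $\welfare$ for the expected total value of the purchases.
\begin{itemize}
\item {\bf Supply-based static pricing.} The seller fixes prices $p_{j,1},\dots,p_{j,k_j}$ in advance, and offers the $c$-th copy of item $j$ at $p_{j,c}$ once the first $c-1$ copies are sold.
\item {\bf Dynamic item pricing.} The seller may choose $P^i$ using everything that happened before buyer $i$ arrived.
\end{itemize}
Except in Section~\ref{sec:order}, an adversary picks each next buyer, and breaks ties, knowing everything except the valuations of the buyers who have not yet arrived. The run up to the arrival of buyer $i$ then makes no use of $v_i$, so {\em $P^i$ is independent of $v_i$}.

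\section{The welfare of supply-based static pricing}\label{sec:supply}

This section contains the whole proof of the main theorem.

\begin{theorem}[\citealp{CDHW25}, Theorem 1]\label{thm:supply}
For every instance $(\D,K)$ and every feasible ex-ante solution $\allocs$ of value $\sw$, one can efficiently compute a supply-based static pricing with
\[
\welfare\ \ge\ \left(1-\left(\frac{k}{k+1}\right)^{k}\right)\sw .
\]
\end{theorem}

Taking $\allocs$ to be optimal gives the competitive ratio.

\begin{corollary}
Supply-based static pricing obtains at least a $1-(k/(k+1))^k$ fraction of $\eaopt(\D,K)$.
\end{corollary}

We first divide $\sw$ among the items. Draw $v_i\sim\D_i$, and let $T_i$ equal $S$ with probability $x_{i,v_i,S}$, any remaining probability going to $\emptyset$. Let $a_i$ be the supporting vector of $v_i$ at $T_i$, and put
\[
y_{ij}=\pr[j\in T_i],\qquad w_{ij}=\E\big[a_{ij}\,\one[j\in T_i]\big],\qquad \sw_j=\sum_i w_{ij}.
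\]
Then $\sum_i y_{ij}\le k_j$ and $\sum_j\sw_j=\sw$. For a price vector $p\in[0,\infty]^m$, let
\[
u_i(p)=\E_{v\sim\D_i}\Big[\max_{S}\Big(v(S)-\sum_{j\in S}p_j\Big)\Big].
\]
This is a deterministic function of $p$. It is nonnegative, and nonincreasing in each price.

\begin{lemma}\label{lem:basic}
\textup{(a)} Every sequential pricing satisfies $\welfare=\E\big[\rev+\sum_i u_i(P^i)\big]$.

\noindent\textup{(b)} Every price vector $p$ satisfies $u_i(p)\ge\sum_{j:\,p_j<\infty}(w_{ij}-y_{ij}\,p_j)$.
\end{lemma}

\begin{proof}
(a) Value is payment plus utility, and $P^i$ is independent of $v_i$.
(b) Buying the finitely priced items of $T_i$ gives utility at least $\sum_{j\in T_i:\,p_j<\infty}(a_{ij}-p_j)$. Take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:supply}]
Price the copies of item $j$, from the last to the first, so that
\begin{equation}\label{eq:tags}
\sw_j-k_j\,p_{j,c}\ =\ p_{j,c}+p_{j,c+1}+\dots+p_{j,k_j}\qquad(1\le c\le k_j).
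\end{equation}
The last equation gives $p_{j,k_j}=\sw_j/(k_j+1)$, and subtracting consecutive equations gives $p_{j,c}=\frac{k_j}{k_j+1}\,p_{j,c+1}$. So $p_{j,c}=\frac{\sw_j}{k_j}\big(\frac{k_j}{k_j+1}\big)^{k_j+1-c}$, which is easy to compute and nondecreasing in $c$.

Fix any run, and let $Q$ be the price vector on display after the last buyer leaves. Prices never fall, so $P^i\le Q$ for all $i$. Monotonicity of $u_i$, Lemma~\ref{lem:basic}(b) and \eqref{eq:tags} give, in turn,
\[
\sum_i u_i(P^i)\ \ge\ \sum_i u_i(Q)\ \ge\sum_{j:\,Q_j<\infty}(\sw_j-k_jQ_j)\ =\ \text{total price of the unsold copies}.
\]
Since $\rev$ is the total price of the sold copies, Lemma~\ref{lem:basic}(a) and \eqref{eq:tags} with $c=1$ yield
\[
\welfare\ \ge\ \sum_{j,c}p_{j,c}\ =\ \sum_j(\sw_j-k_j\,p_{j,1})\ =\ \sum_j\left(1-\left(\frac{k_j}{k_j+1}\right)^{k_j}\right)\sw_j .
\]
The theorem follows because $k_j\ge k$ and $(1+1/t)^t$ increases with $t$.
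\end{proof}

The vector $Q$ depends on all the valuations. This causes no difficulty, because Lemma~\ref{lem:basic}(b) holds for every price vector.

\section{The welfare of dynamic item pricing}\label{sec:dynamic}

The same lemma gives Theorem~4 of \citet{CDHW25}, with explicit constants.

\begin{theorem}\label{thm:dynamic}
For every instance $(\D,K)$ and every feasible ex-ante solution $\allocs$ of value $\sw$, there is a dynamic item pricing with
\[
\welfare\ \ge\ \left(1-3\sqrt{\frac{\ln k}{k}}-\frac1k\right)\sw .
\]
\end{theorem}

Put $\eta=\sqrt{\ln k/k}$ and $\gamma=1-3\eta$. We may assume $0<\eta<1/3$, since otherwise the bound is at most zero. Algorithm~\ref{alg:dynamic} raises the price of an item after a sale, and lowers it according to the sales that $\allocs$ had planned. It does not need to know the order in advance.

\begin{algorithm}[tbh]
\caption{Multiplicative Item Pricing}\label{alg:dynamic}
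\KwIn{The supplies $k_j$ and the numbers $y_{ij}$ and $\sw_j$ of Section~\ref{sec:supply}}
Set $\pi_j\leftarrow\eta\,\sw_j/k$ for every item $j$.\\
\For{each arriving buyer $i$}{
Offer each item $j$ still in stock at price $\pi_j$. Let $s_{ij}=1$ if she buys it, and $s_{ij}=0$ otherwise.\\
For each item $j$ just offered, set $z_{ij}=s_{ij}-\gamma y_{ij}$ and $\pi_j\leftarrow\pi_j\,(1+\eta z_{ij})$.
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
Since $|z_{ij}|\le1$, prices stay nonnegative. Let $I_j$ be the set of buyers who find item $j$ in stock, so that $\rev=\sum_j\sum_{i\in I_j}P^i_j\,s_{ij}$. Using $u_i\ge\gamma u_i$ and both parts of Lemma~\ref{lem:basic}, we get
\[
\welfare\ \ge\ \E\Big[\sum_j C_j\Big],\qquad\text{where}\quad C_j=\sum_{i\in I_j}\big(\gamma w_{ij}+P^i_j\,z_{ij}\big).
\]
It suffices to show that $C_j\ge(\gamma-1/k)\,\sw_j$ in every run. Buyer $i\in I_j$ changes $\pi_j$ by exactly $\eta P^i_jz_{ij}$. If $\pi^*_j$ denotes the final value of $\pi_j$, telescoping gives
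\[
C_j\ =\ \gamma\sum_{i\in I_j}w_{ij}\ +\ \frac{\pi^*_j}{\eta}\ -\ \frac{\sw_j}{k}.
\]
The first two terms are nonnegative, so we need only one of them to reach $\gamma\,\sw_j$.

If item $j$ never sells out, then $I_j=[n]$ and the first term equals $\gamma\,\sw_j$.

If it sells out, then $\sum_{i\in I_j}s_{ij}=k_j\ge\sum_{i\in I_j}y_{ij}$. Hence $\sum_{i\in I_j}z_{ij}\ge(1-\gamma)k_j=3\eta k_j$ and $\sum_{i\in I_j}z_{ij}^2\le\sum_{i\in I_j}(s_{ij}+y_{ij})\le2k_j$. As $1+t\ge e^{t-t^2}$ for $|t|\le1/2$, the second term is
\[
\frac{\pi^*_j}{\eta}\ =\ \frac{\sw_j}{k}\prod_{i\in I_j}(1+\eta z_{ij})\ \ge\ \frac{\sw_j}{k}\,e^{3\eta^2k_j-2\eta^2k_j}\ \ge\ \frac{\sw_j}{k}\,e^{\eta^2k}\ =\ \sw_j. \qedhere
\]
\end{proof}

\section{A Clairvoyant Order Defeats Static Pricing}\label{sec:order}

This section is not needed for the proofs above. It shows that Theorem~\ref{thm:supply} cannot be extended to an adversary who sees the future. For $k=1$, that theorem promises half of the ex-ante optimum.

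\begin{theorem}\label{thm:order}
There is an instance with two items, one copy of each, and three unit-demand buyers, with the following property. For every choice of the two prices, an adversary who sees all valuations can order the buyers so that $\welfare<\frac12\eaopt(\D,K)$.
\end{theorem}

\citet{FGL15} ask whether any constant ratio against the hindsight optimum survives such an adversary. Theorem~\ref{thm:order} does not answer that question.

\subsection{Describing the instance}

We follow the usual pattern of small buyers and a rare large buyer, which \citet{CDHW25} also use. Let $U=1-10^{-6}$ and $\epsilon=10^{-9}$.
\begin{itemize}
\item Each of two {\em small} buyers wants the items in a uniformly random one of the sets $\{1\}$, $\{2\}$, $\{1,2\}$. Her values for these items are independent draws from $\Unif[1,1+\epsilon]$. Any other item is worth $0$ to her.
\item For each $j\in\{1,2\}$, with probability $\epsilon$ the {\em large} buyer wants only item $j$, at value $U/\epsilon$. With probability $1-2\epsilon$ she wants nothing.
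\end{itemize}
No buyer takes an item that adds nothing to her value. All other ties for the small buyers have probability zero.

Consider the ex-ante solution that always gives the large buyer what she wants, and gives each small buyer, with probability $1-\epsilon$, a uniformly random item that she wants. It uses each item once in expectation. Therefore $\eaopt(\D,K)\ge2U+2-2\epsilon$.

\subsection{Bounding the welfare}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Fix the prices $p_1,p_2$. The adversary sends the large buyer last. If she wants an item that is sold under one of the two orders of the small buyers, it uses such an order. Otherwise it uses an order that sells the fewest items.

Let $X$ be the number of items sold to the small buyers in at least one of their two orders. Let $G$ be the event that one order sells one item and the other sells two. Both depend only on the small buyers' values.

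The small buyers take at most $X-\one[G]$ items unless the large buyer wants something, which has probability $2\epsilon$. They take at most two items, each worth at most $1+\epsilon$. So their expected welfare is at most $\E[X]-\pr[G]+6\epsilon$. The large buyer can get only an item not counted in $X$, so her expected welfare is at most $U(2-\E[X])$. Hence
\begin{equation}\label{eq:gap}
\welfare-\tfrac12\eaopt(\D,K)\ \le\ (1-U)\big(\E[X]-1\big)-\pr[G]+7\epsilon .
\end{equation}

Let $q_j=\pr[\Unif[1,1+\epsilon]>p_j]$ and $q=\min\{q_1,q_2\}$. A small buyer values item $j$ above its price with probability $2q_j/3$. So $j$ is counted in $X$ with probability at most $1-(1-2q_j/3)^2\le\min\{8/9,\,4q_j/3\}$, and
\[
\E[X]\le 8/9+4q/3 .
\]
Next, $G$ occurs if the first small buyer values both items above their prices, while the second wants only the item that the first would choose, and values it above its price. Thus
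\[
\pr[G]\ge (q_1q_2/3)(q/3)\ge q^3/9 .
\]
If $q\le1/24$, then $\E[X]-1\le-1/18$. If $q>1/24$, then $\pr[G]>8\cdot10^{-6}$, while $\E[X]-1\le1$. In both cases the right side of \eqref{eq:gap} is less than $-4\cdot10^{-8}$.
\end{proof}

The conclusion persists for atomless distributions. Add an independent $\Unif[0,\epsilon]$ term to each of the large buyer's item values, and keep the adversary's rule. Since she arrives last, the bound in \eqref{eq:gap} grows by at most $\epsilon$ and remains negative.

\end{document}
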